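# Exact stretched exponential trap-time distributions in diffusively coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trap times in chains of coupled chaotic oscillators are well fitted by stretched exponentials, but a fit cannot distinguish an asymptotic law from a long crossover. We prove that the law does occur asymptotically in the one-dimensional diffusively coupled lattice. For every coupling $0<\alpha<1/2$, exponent $0<\beta<1$ and time scale $\tau>0$, we construct a piecewise linear chaotic map for which the trap-time distribution and the autocorrelation function both behave as $\exp[-(t/\tau)^\beta(1+o(1))]$. The lattice has no disorder, and a trap of duration $t$ is only of order $\ln t$ sites wide. At weak coupling the map can be taken arbitrarily close to the logistic map. We also prove two necessary conditions, on the size of the lattice and on the memory of the signal driving a site.

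## I. Introduction

Slow relaxation in disordered and glassy matter is commonly summarized by the Kohlrausch function
$$h(t)=\exp[-(t/\tau)^\beta],\qquad 0<\beta<1. \tag{1}$$
It has been established rigorously for particular exponents, such as $d/(d+2)$ for diffusion among static traps [1] and $1/2$ for an Ising chain with conserved energy [2]. Other exponents follow if suitable weights and relaxation times are postulated [3,4], and a continuously varying exponent appears approximately in a model of sheared suspensions [5].

Hunt, Gade and Mousseau [6] observed the form (1) in a chain of diode resonators, for the time an element stays in an uninterrupted period-two oscillation. Simdyankin, Mousseau and Hunt [7] simulated the corresponding ring of logistic maps and fitted exponents from 0.33 to 0.70. They concluded that size effects are weak, that the invariant density alone does not produce the law, and that spatial organization is needed although no length scale need diverge. It was later shown that a renewal process with such trap times has a stretched exponential autocorrelation [8], and similar fits continue to be reported [9,10].

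In all of this work on coupled oscillators, the law is either fitted or assumed. The rigorous theory of weakly coupled expanding maps gives exponential decay instead [11]. To our knowledge, no diffusively coupled lattice has been proved to have stretched exponential trap times.

Here we keep the lattice equation and initial conditions of Ref. [7] and design the local map. We prove that (1) every Kohlrausch function is the asymptotic trap-time law of such a lattice, including at the coupling $\alpha=1/4$ used there; (2) a ring of $N$ sites follows the law up to a time exponential in $N$, and no lattice with finite Markov symbolic dynamics can follow it longer; (3) a continuous map driven by independent samples of a density, the logistic map included, cannot follow it. We do not determine the asymptotics of the unmodified logistic lattice.

Section II constructs the model and Sec. III defines the trap statistics. The theorems are stated and proved in Sec. IV and discussed in Sec. V. Section VI concludes.

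## II. Model

We study
$$x_n(t+1)=(1-\alpha)f[x_n(t)]+\frac{\alpha}{2}\{f[x_{n-1}(t)]+f[x_{n+1}(t)]\} \tag{2}$$
on the infinite chain or on a ring of $N\ge4$ sites. The $x_n(0)$ are independent and uniform in $[0,1)$, and they are the only source of randomness. The coarse-grained variable is $\sigma_n(t)=\mathrm{sign}[x_n(t)-1/2]$.

We first describe a probabilistic cellular automaton, and then a map $f$ for which Eq. (2) reproduces it exactly.

### A. Symbolic dynamics

The automaton has three parameters. Two of them are
$$z=\frac{1-\beta}{\beta},\qquad \gamma=(1-\beta)(\beta/\tau)^{1/z}. \tag{3}$$
The third is a small nucleation probability $\lambda$, fixed in Sec. IV B.

A site is either *free* or *ordered*. An ordered site has three labels that stay fixed while it is ordered: a role (first, middle or last), a color $a\in\mathbb Z_3$ and a radix $K_n\in\{2,3\}$. It also has a digit in $\{0,\dots,K_n-1\}$ and three bits, called carry, pulse and maturity. We write $\eta_n$ for this state. In addition, every site has a spin $b_n=\pm1$.

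An ordered site of color $a$ is *consistent* if the colors of its ordered neighbors, counted with multiplicity, are $\{a+1\}$ for a first site, $\{a-1,a+1\}$ for a middle site, or $\{a-1\}$ for a last site. All sites are updated together, with independent random choices.

- **R1.** A free site with two free neighbors becomes ordered with probability $\lambda$. It takes one of the 18 label combinations at random, with digit and bits zero. All other free sites stay free.
- **R2.** An inconsistent site becomes free.
- **R3.** A consistent site takes as inputs the carry and pulse bits of its neighbor of color $a-1$. For a first site both inputs are 1. It adds the carry input to its digit modulo $K_n$, and sets its carry bit to 1 exactly when the digit wraps around. It sets its pulse bit to 1 with probability $K_n^{-z}$ if the pulse input is 1, and to 0 otherwise.
- **R4.** A consistent last site becomes free if R3 sets its pulse bit to 1. While its maturity bit is 0, it also becomes free with probability $1-e^{-\gamma}$ at each step. The maturity bit turns to 1, and stays there, when its digit wraps around.
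- **R5.** If the site is ordered at time $t$, then $b_n(t+1)=-b_n(t)$. Otherwise $b_n(t+1)$ is a fair random sign.

Ordered sites thus oscillate with period two, and free sites are chaotic. The rules do not distinguish left from right. With $s_n=(\eta_n,b_n)$ they take the form
$$s_n(t+1)=\Phi\big(s_n(t),\{s_{n-1}(t),s_{n+1}(t)\},\omega_n(t+1)\big), \tag{4}$$
where the $\omega_n(t)$ are independent and take finitely many values $j$ with probabilities $\pi_j>0$.

### B. The local map

Gielis and MacKay [12] realized probabilistic automata as map lattices by designing the coupling. Bardet and Keller [13] used a directed linear coupling and compared the resulting lattice with an automaton. The next lemma gives an exact realization with the coupling of Eq. (2).

**Lemma 1.** *Let $0<\alpha<1/2$, and choose an open interval $U_s\subset(0,1)$ for each symbol $s$. There is a map $f$ of $[0,1)$, with finitely many affine branches, such that on the infinite chain $f[x_n(t)]\in U_{s_n(t)}$, where $s(t)$ obeys Eq. (4). The initial symbols are independent, and each is ordered with probability at most $\lambda$. For rational $\alpha$ the same holds on every ring.*

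*Proof.* Choose points $y_s\in U_s$ so that the numbers
$$v(s,\{s',s''\})=(1-\alpha)y_s+\tfrac{\alpha}{2}(y_{s'}+y_{s''})$$
are all different. A generic choice works because these linear forms are distinct: $y_s$ is the only variable whose coefficient exceeds $1/2$.

Let $Q=2q/\alpha$, with $q$ an integer so large that $Q(1-2\alpha)>1$. For rational $\alpha$, choose $q$ so that $Q$ is also an integer. Take $\delta$ so small that:

- the intervals $Y_s=[y_s,y_s+\delta)$ are disjoint and lie in $U_s$;
- the *windows* $[v,v+\delta\lceil Q\rceil/Q)$ are disjoint, lie in $[0,1)$, and have total length at most $\lambda$.

Divide $[0,1)$ into intervals $[e_j,e_j+\pi_j)$. For $x$ in the window of $(s,\{s',s''\})$, let $u$ be the fractional part of $Q(x-v)/\delta$. If $u$ lies in the $j$th interval, set
$$f(x)=y_{\Phi(s,\{s',s''\},j)}+\delta\,\frac{u-e_j}{\pi_j}. \tag{5}$$
Cut the complement of the windows into half-open intervals of length at most $\delta/Q$. Map each of them increasingly and affinely onto $Y_s$ for some free symbol $s$.

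Every branch is onto some $Y_s$. Hence, at $t=0$,
$$f[x_n(t)]=y_{s_n(t)}+\delta\,\xi_n(t),$$
where the $\xi_n(t)$ are independent, uniform, and independent of all symbols up to time $t$. The initial symbols have the stated law.

Suppose this representation holds at time $t$. Then $x_n(t+1)$ lies in the window of its own neighborhood, and
$$u_n=Q(1-\alpha)\xi_n+q(\xi_{n-1}+\xi_{n+1})\pmod 1 .$$
For a nonzero, finitely supported integer vector $(m_n)$,
$$\mathbb E\,e^{2\pi i\sum m_nu_n}=\prod_n\mathbb E\,e^{2\pi i m'_n\xi_n},\qquad m'_n=Q(1-\alpha)m_n+q(m_{n-1}+m_{n+1}).$$
The product vanishes if some $m'_n$ is a nonzero integer. On the chain, this happens just to the right of the support of $m$. On a ring with integer $Q$, all $m'_n$ are integers, and $|m'_n|\ge Q(1-2\alpha)|m_n|>0$ where $|m_n|$ is largest.

The $u_n$ are therefore independent and uniform. So the index $j=\omega_n(t+1)$ and the remainder $\xi_n(t+1)=(u_n-e_j)/\pi_j$ are independent, with the required laws. Both are functions of $\xi(t)$, and so are independent of the earlier symbols. This completes the induction. ∎

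All slopes are at least $Q$. The derivative of the lattice map therefore expands the maximum norm by at least $Q(1-2\alpha)>1$. For $\alpha=1/4$ one can take $Q=8$.

We choose $U_s=(\frac12+\alpha,1)$ when $b=+1$ and $U_s=(0,\frac12-\alpha)$ when $b=-1$. Since $|x_n(t+1)-f[x_n(t)]|\le\alpha$, we obtain $\sigma_n(t+1)=b_n(t)$.

## III. Background: trap-time statistics

As in Ref. [7], a site is observed at even times. A *trap* is a maximal run of equal values of $\sigma_n$, and its duration is twice the number of values in the run. For even $t$ we consider three time averages at one site:

- $p(t)$ is the fraction of traps with duration $t$;
- $S(t)$ is the fraction of times from which $\sigma_n$ keeps its value for $t$ further steps;
- $C(t)$ is the average of $\sigma_n(t')\sigma_n(t'+t)$.

In an ergodic stationary state, $S(t)=\mathbb P[\sigma(0)=\sigma(2)=\dots=\sigma(t)]$ and
$$p(t)=\nu^{-1}\,\mathbb P[\sigma(-2)\ne\sigma(0)=\dots=\sigma(t-2)\ne\sigma(t)], \tag{6}$$
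where $\nu=\mathbb P[\sigma(-2)\ne\sigma(0)]$. We do not assume that successive traps are independent.

A *domain* is a maximal run of ordered sites at the time it appears, together with whatever remains of it later. Its width $k$ is its initial number of sites. Its lifetime $\ell$ is the time until none remains. Below, $c$ and $c'$ are positive constants that may change from line to line.

## IV. Results

**Theorem 1.** *Let $0<\alpha<1/2$, $0<\beta<1$ and $\tau>0$. For small enough $\lambda$, the map of Sec. II has the following properties.*

*(a) On the infinite chain, $p$, $S$ and $C$ exist almost surely and depend neither on the site nor on the initial condition. Each is at most $c(1+t)h(t)$, and as $t\to\infty$,*
$$\ln p(t)\sim\ln S(t)\sim\ln C(t)\sim-(t/\tau)^\beta. \tag{7}$$

*(b) In the stationary state, the $\sigma_n$ at a given time are independent. The covariance of bounded functions of $x_n$ and $x_{n'}$ decays exponentially in $|n-n'|$.*

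*(c) Given that a site stays ordered throughout $[0,t)$, the width of its domain satisfies, with probability tending to one,*
$$\frac{\beta\ln t}{\ln3}-c\le k\le\frac{\beta\ln t}{\ln2}+c .$$

*(d) For rational $\alpha$ and rings with $N$ not divisible by 3, Eq. (7) holds uniformly in $N$ in the range $t\le c\,2^{N/\beta}$. At fixed $N$, the decay is eventually exponential.*

*(e) For every $\varepsilon>0$ and all $\alpha<\alpha_0(\varepsilon)$, the map can be modified so that $\sup_x|f(x)-4x(1-x)|<\varepsilon$, without changing the stationary statistics of $\sigma$ or of the domains.*

### A. Stability of an ordered domain

By R1, a free site next to an ordered one stays free. Domains therefore never grow or merge, and each evolves independently of its surroundings.

When a site becomes free, any neighbor that is still ordered has fewer ordered neighbors than its role requires. That neighbor becomes free one step later. Thus a domain disappears within $k-1$ steps of losing its first site.

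Call a domain *valid* if all its sites are consistent. An invalid domain has $\ell\le k$. In a valid domain the colors advance by one from a first site at one end to a last site at the other. Let $K$ be the product of its radices, so that $2^k\le K\le3^k$.

Consider a valid domain born by R1 at time 0, and number its sites from the first. By induction, site $i$ first wraps around at time $K_1\cdots K_i+i-1$, and then does so with period $K_1\cdots K_i$. The last site therefore matures at time $K+k-1$.

At each time $t\ge k$, a pulse reaches the end of the domain with probability $K^{-z}$. These events are independent, since pulses emitted at different times use different random choices. The time $D$ at which the last site becomes free thus satisfies
$$\mathbb P(D>t)=e^{-\gamma\min(t,\,K+k-1)}\,(1-K^{-z})^{(t-k+1)_+}, \tag{8}$$
and $\ell=D+k-1$.

The two factors in Eq. (8) compete, as in the saddle-point argument of Refs. [3,4]. Put $K_*=(zt/\gamma)^\beta$ and $\kappa=K/K_*$. Equation (3) gives
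$$\psi_t(K):=\gamma K+tK^{-z}=(t/\tau)^\beta\left[(1-\beta)\kappa+\beta\kappa^{-z}\right]. \tag{9}$$
The bracket has its unique minimum, equal to 1, at $\kappa=1$.

**Lemma 2.** *There is a constant $B=B(\beta,\tau)$ with two properties. Every domain of width $k$ born by R1 satisfies $\mathbb P(\ell\ge t)\le B^kh(t)$. Every domain of width $k$, whatever its digits and bits, satisfies $\mathbb E(1+\ell)^3\le B^k$.*

*Proof.* For a valid domain, Eq. (8) gives
$$\mathbb P(\ell\ge t)\le\exp[-\gamma\min(u,K)-uK^{-z}],\qquad u=(t-2k)_+ . \tag{10}$$
If $K\le u$, Eq. (9) bounds this by $h(u)$. If $K>u$, it is at most $e^{-\gamma u}\le c\,h(u)$. Since $t^\beta\le u^\beta+(2k)^\beta$, we have $h(u)\le h(t)/h(2k)$, which proves the first bound. For an invalid domain it follows from $\ell\le k$.

For any initial digits and bits, the pulses alone bound $\ell$ by $2k$ plus a geometric variable of mean at most $3^{zk}$. This proves the second bound. ∎

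### B. Stationary state and spatial correlations

For $0\le i\le t/2$ we have $t^\beta-(t-i)^\beta\le\beta i^\beta$, and so $h(i)h(t-i)\le h(t)h(i)^{1-\beta}$. Hence there is an $A\ge1$ such that, for all integers $t\ge0$,
$$\sum_{i=0}^t h(i)h(t-i)\le Ah(t),\qquad 2^{-t/2}\le Ah(t). \tag{11}$$
We fix $\lambda$ so small that
$$\theta:=\sum_{k\ge1}k(k+4)e^{k+2}(\lambda B)^k\le\frac1{2A^3}. \tag{12}$$

We construct the stationary state by the clan-of-ancestors method of Fernández, Ferrari and Garcia [14]. Independently, with probability $\lambda$, mark each space-time point with a random label combination. Call $(I,t)$ a *candidate* if $I$ is a finite interval whose sites are all marked at time $t$. Give each candidate its own random choices for R3 and R4, and let $\ell$ be the lifetime it would have as an isolated domain. Candidates born at different times are independent.

A candidate is *realized* if $I$ is a maximal run of sites that are marked at time $t$ and, together with their neighbors, free at time $t-1$. Since domains evolve independently, this prescription has the law of R1–R4.

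Say that $(I,t)$ *covers* $(n,t')$ if $n\in I$ and $t\le t'<t+\ell$. The *parents* of $(I,t)$ are the candidates covering some $(n,t-1)$ with $n$ within distance 2 of $I$. There are at most $k+4$ such points. A *lineage* of a space-time point is a finite sequence that starts with a candidate covering the point and passes repeatedly to a parent. Give it the weight
$$\prod_i e^{k_i+2}(1+\ell_i)^2 .$$

A given site lies in $k$ intervals of width $k$, and summing over birth times contributes a factor $\ell$. By Lemma 2, the expected sum of $(k+4)e^{k+2}(1+\ell)^2$ over the candidates covering a point is at most $\theta$. Birth times strictly decrease along a lineage, so expectations factorize. The expected total weight of all lineages of a point is therefore at most $\sum_{j\ge1}\theta^j\le1$.

In particular, a point has finitely many ancestors almost surely. Examining them in chronological order determines its state. This defines $\eta$ at all times, and R5 then defines $b$. The resulting process is a shift-covariant function of variables that are independent in time. It is thus stationary and mixing in time.

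A lineage that involves a site farther than $R$ away has weight at least $e^R$. A lineage that reaches back $t$ steps has weight at least $t^2$. By Markov's inequality, such lineages exist with probability at most $e^{-R}$ and $t^{-2}$, respectively.

The first bound says that erasing all marks farther than $R$ away changes $\eta_n$ with probability at most $e^{-R}$. Correlations of $\eta$ therefore decay exponentially. Given $\eta$, the spins at a fixed time are independent fair signs, and the $\xi_n$ are independent and uniform. This proves (b).

Now couple the process started from uniform initial data to the stationary one, using the same randomness at positive times. Treat the initial domains as candidates without parents, born at time 0. An interval of width $k$ is such a domain with probability at most $\lambda^k$, so the same weight estimate applies to them.

The two processes have the same $\eta_n(t)$ unless a lineage of $(n,t)$ reaches time 0 or earlier in one of them. This has probability at most $2t^{-2}$. By the Borel–Cantelli lemma, the two values of $\eta_n$ eventually agree forever, and so do the spins once the site has next been free. The ergodic theorem then gives the existence of $p$, $S$ and $C$ and identifies them with their stationary values. Since a site is free with probability at least $1-\theta$, we also have $\nu\ge1/4$.

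### C. Long-time behavior

Since $\sigma$ is a time shift of $b$, we work with $b$ at site 0. A single free time erases the memory of the spin, so
$$C(t)=\mathbb P(\text{site 0 is ordered throughout }[0,t))\le S(t). \tag{13}$$

*Upper bound.* Let $g(r)$ be the expected number of candidates born at a given time that contain site 0 and have $\ell\ge r$. Lemma 2 gives
$$g(r)\le\theta h(r),\qquad G(r):=\sum_{u\ge0}g(r+u)\le c(1+r)h(r). \tag{14}$$

Given $\eta$, each pair of times $\{2i,2i+1\}\subset[0,t)$ containing a free time contributes a factor $1/2$ to $S(t)$. Hence $S(t)\le\mathbb E\,2^{-V/2}$, where $V$ is the number of free times in $[0,t)$.

Split $[0,t)$ into alternating ordered and free stretches, of lengths $r_0,v_0,r_1,\dots,r_j,v_j$. Here $r_0$ and $v_j$ may vanish. Each ordered stretch belongs to one domain. For $i\ge1$, that domain is born at the start of the stretch. For $i=0$, it is born at a time $\le0$.

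The birth times are distinct, so a given splitting has probability at most $G(r_0)\prod_{i\ge1}g(r_i)$. The first factor is replaced by 1 if $r_0=0$. Summing over splittings and using Eqs. (11) and (14),
$$S(t)\le c(1+t)\sum_{j\ge0}\theta^jA^{j+1}h^{*(2j+2)}(t)\le c(1+t)A^2h(t)\sum_{j\ge0}(\theta A^3)^j ,$$
where $*$ denotes convolution. The last series converges by Eq. (12). Together with Eq. (13) and $p(t)\le4S(t-2)$, this gives all three upper bounds.

*Lower bound.* Because $\ln3/\ln2$ is irrational, the gaps between the numbers $i\ln2+j\ln3$, with $i,j\ge0$, tend to zero at infinity. We can therefore choose $K=2^i3^j$ with $K/K_*\to1$ as $t\to\infty$. Put $k=i+j=O(\ln t)$, $I=[1-k,0]$ and $J=[-k,1]$. Consider four independent events.

1. No site of $J$ is marked at the times $-k,\dots,-1$. This has probability $(1-\lambda)^{k(k+2)}$.
2. No candidate born before time $-k$ covers a point of $J\times\{-1\}$. This has probability at least $1-(k+2)G(k)$, which tends to 1.
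3. At time 0, the marks on $I$ form a prescribed valid domain with product $K$ and last site 0, and the two adjacent sites are unmarked. This has probability $(\lambda/18)^k(1-\lambda)^2$.
4. The private random choices of $(I,0)$ give this prescribed domain $D=t-1$. By Eq. (8), this has probability at least $K^{-z}e^{-\gamma(K+k)}(1-K^{-z})^t$.

By Eq. (9), their intersection has probability at least
$$\exp[-\psi_t(K)(1+o(1))-O(\ln^2t)]=\exp[-(t/\tau)^\beta(1+o(1))].$$
On this event, site 0 is free at time $-1$, ordered at times $0,\dots,t-2$, and free at time $t-1$. This bounds $C(t-2)$ and $S(t-2)$ from below.

On the same event, $b(0)$ and $b(t)$ are fresh random signs. With conditional probability $1/4$ they make the trap last exactly $t$ steps. Equation (6) then bounds $p(t)$ from below, and (a) is proved.

### D. Width of the traps

Fix $\beta<\beta'<1$, and consider the domains that could keep site 0 ordered throughout $[0,t)$. Those wider than $t^{\beta'}$ contribute at most $\exp(-t^{\beta'})$ to $C(t)$, by Eq. (12). Those born before time $-t$ contribute at most $G(2t)$.

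The remaining ones must be valid, and $u=t(1-o(1))$ in Eq. (10). If $K/K_*\notin[1/2,2]$, Eqs. (9) and (10) bound their survival probability by $h(t)^{1+c}$. Summing over widths and birth times costs only a factor $O(t)$.

By Eq. (7), all three contributions are $o(C(t))$. Thus $K_*/2\le K\le2K_*$ with conditional probability tending to one. Since $2^k\le K\le3^k$, this proves (c).

### E. Dependence on $N$

A domain that covers a whole ring can be valid only if all its sites are middle sites with steadily advancing colors. This requires $3\mid N$. The resulting state persists forever, like the perfect period-four state of Ref. [7].

For other $N$, a domain covering the ring is invalid. The arguments above then apply to arcs and to the whole ring, with constants independent of $N$. The lower bound needs only $k+2\le N$, which holds for $t\le c\,2^{N/\beta}$.

At fixed $N$, from any configuration, site 0 is free at some time within $2N$ steps with probability at least $3^{-zN}$. Hence $S(t)$ decays exponentially. This proves (d).

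The exponential range in (d) cannot be improved, even by changing the automaton.

**Theorem 2.** *Let $\sigma$ be a function of the configuration of any finite-alphabet automaton of the form (4), in an ergodic stationary state on a ring of $N$ sites. Suppose that*
$$\tfrac12(t/\tau)^\beta\le-\ln S(t)\le2(t/\tau)^\beta$$
*for all even $t\in[t_0,t_1]$. Then $t_1\le c(t_0+e^{c'N})$, where $c$ and $c'$ depend only on the rule, $\beta$ and $\tau$.*

*Proof.* Let $W\le e^{cN}$ be the number of configurations. The stationary state lives on one irreducible class, and its most likely configuration has probability at least $1/W$. Every other configuration in the class can be reached from it within $W$ steps, each of probability at least $(\min_j\pi_j)^N$. So all of them have probability at least $e^{-M}$, with $M=e^{c'N}$.

Let $m(t)$ be the largest probability, over starting configurations in the class, that $\sigma$ is constant at the even times up to $t$. The Markov property gives $m(jt)\le m(t)^j$. Also $e^{-M}m(t)\le S(t)\le m(t)$. Therefore
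$$-\ln S(jt)\ge j\,[-\ln S(t)-M].$$
Take the smallest even $t\ge t_0$ with $(t/\tau)^\beta\ge4M$, and an integer $j$ with $j^{1-\beta}>8$. If $jt\le t_1$, the hypothesis would give $2j^\beta\ge j/4$, which is false. Hence $t_1<jt$. ∎

### F. Single-site dynamics

Reference [7] found exponential trap times when the input from the neighbors was replaced by independent samples of its density. This is a general fact.

**Theorem 3.** *Let $X(t+1)=F[X(t)]+\zeta(t)$ be a stationary Markov chain in a compact subset of $\mathbb R^d$, with $F$ continuous. Let the $\zeta(t)$ be independent, with a common density whose support has an interior point. Put $\sigma=\mathrm{sign}(X_1-x_{\rm thr})$ for any threshold $x_{\rm thr}$. Then either $\sigma$ is constant at all even times $t\ge0$ with positive probability, or $S(t)\le ce^{-c't}$.*

*Proof.* Let $\mathcal X$ and $\mathcal Z$ be the supports of $X$ and $\zeta$. Stationarity and continuity give $F(\mathcal X)+\mathcal Z\subset\mathcal X$. Let $\mathcal X_\pm$ be the set of starting points in $\mathcal X$ for which $\pm[X_1(2i)-x_{\rm thr}]\ge0$ for all $i\ge0$ and all input sequences in $\mathcal Z$.

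Suppose one of these sets contains a point. It then contains everything reachable from that point in two steps. This includes an open subset of $\mathbb R^d$ lying in $\mathcal X$, which has positive stationary probability. Since $X_1$ has a density, it almost surely never equals $x_{\rm thr}$. The first alternative follows.

Otherwise, for each point of $\mathcal X$ and each sign, some finite input sequence leads strictly to the opposite side at an even time. By continuity, the same holds for nearby points and nearby sequences, and these sequences have positive probability. Compactness gives $j$ and $c>0$ with $S(t+2j)\le(1-c)S(t)$. ∎

Taking $d=1$ and $F=(1-\alpha)f$ covers the driven logistic map of Ref. [7], for every value of its nonlinearity parameter and every input density of this kind. Taking $d=N$ covers a finite logistic ring with additive noise of this kind, however weak, provided the motion stays bounded.

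### G. Maps close to the logistic map

Let $f_0(x)=4x(1-x)$. For a word $w=(w_1,\dots,w_L)$ of signs, let $I_w$ be the interval on which $\mathrm{sign}[f_0^{\,i-1}(x)-1/2]=w_i$ for all $i\le L$. The substitution $x=\sin^2(\pi y/2)$ turns $f_0$ into the tent map, so $0<|I_w|\le\pi2^{-L-1}$.

Enlarge each symbol to record its last $L$ spins as a word $w$, with the oldest first. Take $U_s$ to be the middle third of $I_w$, and let $\alpha_0=\frac13\min_w|I_w|$. For $\alpha<\alpha_0$ and small $\delta$, every window with central symbol $s$ lies inside $I_w$.

In Lemma 1, also cut the complement of the windows at the endpoints of the $I_w$. Send the pieces of $I_w$ to a free symbol with word $(w_2,\dots,w_L,+1)$.

Now both $f$ and $f_0$ map $I_w$ into the closure of $I_{(w_2,\dots,w_L)}$. Hence $|f-f_0|\le\pi2^{-L}$, which is less than $\varepsilon$ for large $L$. Moreover $\sigma_n(t+L)=b_n(t)$, so the coarse-grained process is merely delayed. This proves (e) and completes the proof of Theorem 1.

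## V. Discussion

The lattice realizes the picture proposed in Ref. [7], in which period-two domains form out of a chaotic background and are dismantled from an end. The proof adds a quantitative mechanism. A mature domain decays at rate $K^{-z}$, which is exponentially small in its width. To become mature it must survive an incubation time of about $K$, which has probability about $e^{-\gamma K}$. Equation (9) balances the two.

The balance itself is classical [3,4], and counters of random length have been used to slow down cellular automata [15]. Here both the weights and the rates are generated by one homogeneous deterministic equation. Using two radices makes the available values of $K$ asymptotically dense, which rules out log-periodic oscillations in Eq. (7).

The results also refine the list of necessary ingredients. Static correlations of $\sigma$ are not needed, since they vanish here. Linearly stable periodic orbits are not needed either, since the lattice is uniformly expanding. Memory in the input to a site is needed, by Theorem 3. For finite Markov symbolic dynamics a growing length is also needed: by Theorem 2, following the law up to time $t$ takes at least of order $\ln t$ sites. Theorem 1 shows that this many suffice. Such slow growth is compatible with the narrow traps and weak size effects seen in Ref. [7].

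The exponent is not universal. On compact ranges of $\beta$ and $\tau$, the quantities $\lambda$, $\delta$ and $y_s$ can be held fixed, and $\beta$ is tuned continuously by moving the cut points in Eq. (5). Part (e) produces every exponent arbitrarily near the logistic map. This does not conflict with Ref. [11], where the map is fixed before the coupling is made small.

Our maps are discontinuous and have many branches, and the approximation in (e) requires weak coupling. Whether the exact logistic lattice at $\alpha=1/4$ obeys Eq. (1) asymptotically, or only over a long crossover, remains open.

## VI. Conclusion

A chain of identical, diffusively coupled chaotic maps can have an asymptotically exact Kohlrausch trap-time distribution and autocorrelation function, with any prescribed exponent and time scale. The law is collective: every admissible finite ring eventually relaxes exponentially. It coexists with exponentially decaying spatial correlations and requires only a logarithmically growing length, the slowest growth that finite Markov symbolic dynamics allows.
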